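# Branch point area methods and Goodman's conjecture for multivalent functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1948, Goodman proposed an analogue of the Bieberbach conjecture for $p$-valent functions. Its simplest case beyond univalence asserts that $|b_3|\le5|b_1|+4|b_2|$ whenever $\sum b_nz^n$ takes each value at most twice in the unit disk. Here, we prove this inequality. More generally, we obtain Goodman's bound for $b_{p+1}$ for every $p$-valent function with $b_1=\dots=b_{p-2}=0$, and we find all extremal functions. The proof completes the image surface to a compact covering of the sphere, and applies area methods there. The genus of the covering may be arbitrarily large, but the estimates do not depend on it.

## 1. Introduction

**Area methods and valence.** A nonconstant analytic function
$$f(z)=b_1z+b_2z^2+\dots$$
in the unit disk $\mathbb D$ is *$p$-valent* if it takes no value more than $p$ times. For $p=1$, the area theorem and a square root transformation give Bieberbach's estimate $|b_2|\le2|b_1|$. If $f$ has a zero of order $p$ at the origin, it has no other zeros, so roots can still be extracted. This leads to the classical bound $|b_{p+1}|\le2p|b_p|$ (see [6]). The argument breaks down as soon as $f$ has a zero elsewhere.

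**Goodman's conjecture.** Goodman [3] conjectured that every $p$-valent function satisfies
$$|b_n|\le\sum_{j=1}^p\frac{2j\,(n+p)!}{(p+j)!\,(p-j)!\,(n-p-1)!\,(n^2-j^2)}\,|b_j|,\qquad n>p;\tag{1.1}$$
see also [4] and [7, Ch. 6]. For $p=1$, this is de Branges' theorem [2]. For $p\ge2$, Biernacki found the correct order of growth in $n$ (see [6]), and sharp results are known for special classes. Goodman and Robertson [5] treated typically real functions of order $p$. Livingston [9] treated close-to-convex functions with $b_1=\dots=b_{p-2}=0$, and Leach [8] those with real coefficients. Lyzzaik and Styer [10] related (1.1), for polynomials of univalent functions, to coefficient problems for univalent functions. General bivalent functions were studied by Watson [15]. To our knowledge, even the first case,
$$|b_3|\le5|b_1|+4|b_2|\qquad(p=2),\tag{1.2}$$
has remained open.

Here, *we prove* (1.2) *for all $2$-valent functions*. In fact, we show that for each $p\ge2$, a $p$-valent function $f=b_{p-1}z^{p-1}+b_pz^p+\dots$ satisfies
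$$|b_{p+1}|\le(2p^2-p-1)|b_{p-1}|+2p|b_p|,\tag{1.3}$$
which is (1.1) with $n=p+1$. The other cases of (1.1) are not settled here.

The guiding idea is due to Abuzyarova and Hedenmalm [1], who derived Goluzin's inequality from Stokes' theorem on a compact branched covering of the sphere. Their device of cancelling a pole by a harmonic function with zero boundary values supplies our test functions. We extend $f$ to a function of degree $p$ on a compact surface, where it factors as $F/E^p$. Each of $E$ and $F$ has one zero, one pole, and a single-valued modulus, and therefore obeys an area theorem. In genus zero, $F-E$ is constant, and (1.3) follows at once. The main task is to compare $E$ and $F$ in higher genus.

Area theorems for fractional powers go back to Prawitz [11], and coefficient inequalities for embeddings into Riemann surfaces to Schiffer and Spencer [12]. The completion of multivalent surfaces to branched coverings is also a known device (compare Srebro and Wajnryb [14]); we prove the version that we need.

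## 2. The area-type inequalities

**The covering surface.** We say that a compact connected Riemann surface $\mathbf S$ *contains the disk* if some disk $\{|z|<1+\varepsilon\}$ has been identified with a coordinate patch of $\mathbf S$. We then write $\mathbf K=\mathbf S\setminus\mathbb D$ and $\mathbb T=\partial\mathbb D$.

**Proposition 2.1.** *Let $f$ be $p$-valent, and let $0<\rho<1$. There are a surface $\mathbf S$ containing the disk and a meromorphic function $R$ on $\mathbf S$, with a single pole, of order $p$, such that $R(z)=f(\rho z)$ on $\overline{\mathbb D}$.*

*Proof.* Let $U_1,U_2$ be closed disks about $0$ with radii $\rho<\rho_1<\rho_2<1$. There is an $\ell>0$ such that every connected subset of $U_2$ which meets both $U_1$ and $\partial U_2$ has an image of diameter at least $\ell$. Otherwise, a Hausdorff limit would produce a nondegenerate continuum on which $f$ is constant.

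Triangulate the sphere so that $\infty$ and the critical values of $f|_{U_2}$ are vertices, and so that all triangles meeting $f(U_2)$ have Euclidean diameter less than $\ell$. Let $\triangle$ be a closed triangle with its vertices removed. A *tile* over $\triangle$ is a component of $U_2\cap f^{-1}(\triangle)$ which meets $U_1$. A tile avoids $\partial U_2$, so $f$ maps it onto $\triangle$ as a covering map, hence homeomorphically. There are thus at most $p$ tiles over $\triangle$. We add abstract copies of $\triangle$ until there are exactly $p$ sheets.

Over each edge, adjacency of tiles in $\mathbb D$ gives a partial matching between the sheets on the two sides. We extend it to a full matching and glue accordingly. The result is a $p$-sheeted covering of the sphere minus the vertices. The triangles at $\infty$ carry no tiles, so the matching over one edge ending at $\infty$ may be chosen to make the monodromy around $\infty$ a $p$-cycle. Filling in the punctures, we obtain a compact connected surface $\mathbf S$ whose projection $R$ has a single pole.

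The tiles define an injective analytic lift of $f$ on the interior of $U_1$, less a finite set. The lift extends across that set, and it stays injective by the open mapping theorem. It remains to rescale the variable. ∎

**Stokes' theorem for multiplicative functions.** Let $\mathbf S$ be any surface containing the disk. A multivalued meromorphic function is *multiplicative* if its branches differ by unimodular constant factors.

For $q\in\mathbf S\setminus\{0\}$, there is a differential with purely imaginary periods whose only poles are simple ones at $q$ and $0$, with residues $1$ and $-1$ (see [13]). The exponential of its integral is a multiplicative function $E_q$, with a simple zero at $q$ and a simple pole at $0$. We normalize it so that one branch near $\overline{\mathbb D}$ is
$$E_q(z)=\frac1z+\alpha+\sum_{n\ge1}\gamma_nz^n.$$

**Proposition 2.2.** *Let $H$ be bounded and multiplicative near $\mathbf K$, with finitely many branch points allowed in the interior of $\mathbf K$. Suppose that near $\mathbb T$ we have $H=z^{-t}\sum_{n\ge0}h_nz^n$, with $t$ real. Then*
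$$\frac1\pi\int_{\mathbf K}|H'|^2\,dA=\sum_{n\ge0}(t-n)|h_n|^2.$$

Here, $dA$ is area measure in a local parameter. The integrand does not depend on the parameter or on the branch.

*Proof.* The form $\frac1{2i}\bar H\,dH$ is single-valued, with exterior derivative $|H'|^2dA$. At a branch point, $H$ is $\zeta^\nu$ times an analytic function, with $\nu\ge0$, so small circles around it contribute nothing in the limit. The boundary of $\mathbf K$ is $\mathbb T$, oriented clockwise, and Stokes' theorem gives the formula. ∎

The choice $H=E_q$ yields
$$\sum_{n\ge1}n|\gamma_n|^2+\frac1\pi\int_{\mathbf K}|E_q'|^2dA=1.\tag{2.1}$$
If $q\notin\overline{\mathbb D}$, we may also write $(zE_q)^{1/2}=1+\sum_{n\ge1}c_nz^n$ and take $H=E_q^{1/2}$:
$$\sum_{n\ge1}(2n-1)|c_n|^2+\frac2\pi\int_{\mathbf K}|(E_q^{1/2})'|^2dA=1.\tag{2.2}$$
In this case $\alpha=2c_1$ and $\gamma_1=c_1^2+2c_2$. In particular, $|\alpha|\le2$.

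**A seminorm attached to the surface.** For real $1$-forms on $\mathbf S$, put
$$\langle\xi_1,\xi_2\rangle=\frac1\pi\int_{\mathbf S}\xi_1\wedge{*\xi_2}.$$
For real $u\in W^{1,2}(\mathbb D)$, let $[u]$ be the form equal to $du$ on $\mathbb D$ and to $0$ on $\mathbf K$. We define
$$N(u)=\inf\big\{\|d\psi-[u]\|:\ \psi\in W^{1,2}(\mathbf S)\text{ real}\big\}.$$
This is a seminorm. It depends only on the boundary values of $u$, modulo constants, since $[u]$ is exact when these vanish. Taking $\psi=0$, we see that
$$N\Big(\operatorname{Re}\sum\mu_nz^n\Big)^2\le\sum n|\mu_n|^2.\tag{2.3}$$
This seminorm will carry information from one function $E_q$ to another. We first consider a zero inside the disk.

**Proposition 2.3.** *Let $q=-a\bar\omega$, where $0<a<1$ and $|\omega|=1$. Write*
$$E_q(z)=\frac{(1+\omega z/a)(1+a\omega z)}z\,e^{\lambda(z)},\qquad\lambda(z)=\sum_{n\ge1}\lambda_nz^n,$$
*and put $h=2\log|1+a\omega z|$. Let $\xi$ equal $d\operatorname{Re}\lambda$ on $\mathbb D$ and $d\log|E_q|$ on $\mathbf K$. Then*
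$$|\lambda_1|\le\|\xi\|,\qquad\langle[h],\xi\rangle=-\|\xi\|^2,\qquad|\langle[u],\xi\rangle|\le N(u)\|\xi\|\quad\text{for all }u.$$

*Proof.* The first assertion holds because $\sum n|\lambda_n|^2\le\|\xi\|^2$.

On $\mathbb T$, the rational factor equals $\omega|1+a\omega z|^2/a$. Its argument is constant there, so the normal derivative of its modulus vanishes. Hence the harmonic functions $\operatorname{Re}\lambda$ on $\mathbb D$ and $\log|E_q|$ on $\mathbf K$ have the same radial derivative on $\mathbb T$. By Green's formula, $\xi$ is orthogonal to all exact forms, which gives the third assertion.

Finally, $h+\operatorname{Re}\lambda=\log(a|E_q|)$ on $\mathbb T$. Thus $[h]+\xi$ is exact, and the second assertion follows. ∎

**The square root transformation.** For the rest of this section, $q\notin\overline{\mathbb D}$ and $E=E_q$. We put
$$s=1-|c_1|^2,\qquad\eta=2(1-\operatorname{Re}c_1).$$
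We pass to the double cover $z=y^2$ of the disk, and write $\mathrm M[\,\cdot\,]$ for the area mean over $|y|<1$. Subtracting $1/y-\bar y$ from $E(y^2)^{1/2}$ removes the pole without changing the boundary values. The result is
$$P=P_0+\delta,\qquad P_0=y+\bar y,\qquad\delta(y)=\sum_{m\text{ odd}}\delta_my^m,$$
where $\delta_1=c_1-1$ and $\delta_{2n-1}=c_n$ for $n\ge2$. By (2.2),
$$\sum_{m\ge3}m|\delta_m|^2\le s,\qquad\mathrm M[|\delta|^2]\le\frac{|\delta_1|^2}2+\frac s{12},\tag{2.4}$$
and
$$\mathrm M[|\delta'|^2]+\frac2\pi\int_{\mathbf K}|(E^{1/2})'|^2dA=\eta.\tag{2.5}$$

Since $P$ is odd, $|P|$ is a function of $z$. The function $V$ which equals $|P|$ on $\mathbb D$ and $|E|^{1/2}$ on $\mathbf K$ is continuous and belongs to $W^{1,2}(\mathbf S)$. We shall use functions of $V$ as competitors in the definition of $N$. Note that a Dirichlet integral over the $z$-disk is half of the lifted integral over the $y$-disk.

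**Proposition 2.4.** *We have*
$$N(2\operatorname{Re}z)^2\le2(1-\operatorname{Re}\gamma_1)+\frac s3+\eta\Big(\eta+4\sqrt{s/3}\Big).$$

*Proof.* On $\mathbb T$, $P_0^2=2+2\operatorname{Re}z$. We take $u=P_0^2$ and $\psi=V^2$. With $X=\operatorname{Re}\delta$, we have $\partial_y(|P|^2-P_0^2)=\bar P\delta'+2X$, so
$$N(2\operatorname{Re}z)^2\le2\,\mathrm M\big[|\bar P\delta'+2X|^2\big]+\frac1\pi\int_{\mathbf K}|E'|^2dA.$$

The map $P^2$ has Jacobian $4|P|^2(|\delta'|^2+2\operatorname{Re}\delta')$ and boundary values $E(y^2)$. By Stokes' theorem, the mean of this Jacobian is $2(\sum n|\gamma_n|^2-1)$. Hence (2.1) gives
$$\frac1\pi\int_{\mathbf K}|E'|^2dA=-2\,\mathrm M\big[|P|^2(|\delta'|^2+2\operatorname{Re}\delta')\big].$$
The terms with $|\delta'|^2$ cancel. Since $\bar P(2X-P)=\bar\delta^2-P_0^2$, what remains is
$$N(2\operatorname{Re}z)^2\le8\,\mathrm M[X^2]-4\operatorname{Re}\mathrm M[P_0^2\delta']+4\operatorname{Re}\mathrm M[\bar\delta^2\delta'].\tag{2.6}$$

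Here $8\mathrm M[X^2]=4\mathrm M[|\delta|^2]\le2|\delta_1|^2+s/3$, and
$$\mathrm M[P_0^2\delta']=\delta_1+\delta_3=\tfrac12(\gamma_1-1-\delta_1^2).$$
As $2|\delta_1|^2+2\operatorname{Re}\delta_1^2=\eta^2$, the first two terms in (2.6) add up to at most $2(1-\operatorname{Re}\gamma_1)+s/3+\eta^2$.

For even $j\ge2$, the sum of $1/(mn)$ over odd $m,n$ with $m+n=j$ is at most $j/(2j-2)\le1$. The Cauchy–Schwarz inequality and (2.5) therefore give
$$\mathrm M[|\delta|^4]=\sum_j\frac1{j+1}\Big|\sum_{m+n=j}\delta_m\delta_n\Big|^2\le\frac13\Big(\sum m|\delta_m|^2\Big)^2\le\frac{\eta^2}3.$$
Since $\mathrm M[\bar\delta^2]=0$, we may replace $\delta'$ by $\delta'-\delta_1$ in the last term of (2.6). By (2.4), that term is at most $4\eta\sqrt{s/3}$. ∎

We also need an estimate for the higher order terms of the function $h$ in Proposition 2.3. Put
$$v(z)=\operatorname{Re}\sum_{n\ge3}\frac{(-a)^{n-1}}n\,z^n.$$

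**Proposition 2.5.** *Let $0<a\le0.3$ and $c_1\ne0$. Put $\epsilon=c_1/|c_1|$ and $\tau=N(v(\epsilon z))$. Then $\tau^2\le0.003$. If $s\le0.01$, then also $\tau^2\le s$.*

*Proof.* By (2.3), $\tau^2\le a^4/(3(1-a^2))<0.003$.

For the second assertion, we use $\epsilon z$ as the coordinate, so that $c_1>0$ and $\epsilon=1$. On $\mathbb T$, $v$ differs by a constant from $T(|P_0|)$, where
$$T(r)=\frac{\log m}{2a}-\frac{r^2}2+\frac a4(r^2-2)^2,\qquad m=(1-a)^2+ar^2,\qquad0\le r\le2.$$
With $g=(m-1)^2/m-a^2$, we have
$$T'=rg,\qquad T''=g+2ar^2(1-m^{-2}).$$

If $m\ge1$, then $m\le(1+a)^2\le1.69$ and
$$-0.09\le g\le\frac{a^2(3+2a)}{(1+a)^2}\le0.192.$$
Thus $|T'|\le0.384$ and $|T''|\le0.192+2.4\cdot0.65=1.752$.

If $m\le1$, then $m\ge0.49$, $r^2\le2$, and $-0.09\le g\le0.54$. Also,
$$-0.13\le T'\le\frac{0.09}{0.49}\,r(2-r^2)^2\le0.3.$$
Since $ar^2+(1-m)\le0.51$, we have $ar^2(1-m)\le0.51^2/4$. This gives $2ar^2(m^{-2}-1)\le0.81$, whence $|T''|\le0.9$.

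We continue $T$ linearly, as a $C^1$ function, for $r\ge2$, and put $\Phi(w)=T(|w|)$. The Hessian of $\Phi$ has eigenvalues $T''$ and $T'/r$. Hence $|\nabla\Phi|\le0.384$, and $\nabla\Phi$ is Lipschitz with constant $1.752$.

Now take $u=\Phi(P_0)$ and $\psi=T(V)$. On the $y$-disk,
$$d\psi-du=\nabla\Phi(P)\cdot d\delta+\big(\nabla\Phi(P)-\nabla\Phi(P_0)\big)\cdot dP_0.$$
The two terms have lengths at most $0.384|\delta'|$ and $2\cdot1.752|\delta|$. On $\mathbf K$, $|d\psi|\le0.384|(E^{1/2})'|$. By (2.5),
$$\tau\le0.384\sqrt{\eta/2}+1.752\sqrt{2\,\mathrm M[|\delta|^2]}.$$
For $s\le0.01$, we have $\eta/2=1-c_1\le0.502s$, and (2.4) gives $\mathrm M[|\delta|^2]\le0.085s$. Therefore $\tau\le0.995\sqrt s$. ∎

## 3. Applications

**The coefficient identity.** Let $p\ge2$, and let $\mathbf S$ contain the disk. Suppose that $R$ is meromorphic on $\mathbf S$ with a single pole $q\notin\overline{\mathbb D}$, of order $p$, and that
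$$R(z)=z^{p-1}\big(1+xz+bz^2+\dots\big).$$
Our aim is to show that the quantity
$$\Delta=2p^2-p-1+2p|x|+\operatorname{Re}b$$
is nonnegative.

The function $R$ has exactly one zero $q'\ne0$, which we call the *free zero*. Put
$$E=E_q=\frac1z+\alpha+\sum_{n\ge1}\gamma_nz^n,\qquad F=E_{q'}=\frac1z+\beta+\sum_{n\ge1}\kappa_nz^n.$$
The symbols $c_n,s,\eta,\epsilon$ will refer to $E$. Changing $z$ to $-z$ and renormalizing does not affect $\Delta$, so we assume that $\operatorname{Re}\alpha\ge0$.

The function $\log|RE^p/F|$ is harmonic on all of $\mathbf S$, hence constant. Thus $RE^p=F$ on the disk, and
$$\beta=p\alpha+x,\qquad\kappa_1=b+p\alpha x+\binom p2\alpha^2+p\gamma_1.$$
We introduce
$$d=1-\operatorname{Re}\gamma_1,\qquad d'=1-\operatorname{Re}\kappa_1,\qquad G=4|x|-2\operatorname{Re}(\alpha x),\qquad B=4-\operatorname{Re}\alpha^2+G.$$
By (2.1) and (2.2), $d$ and $d'$ lie in $[0,2]$, while $G\ge0$ and $4-\operatorname{Re}\alpha^2\ge0$. In this notation,
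$$\Delta=pd-d'+\binom p2(4-\operatorname{Re}\alpha^2)+\frac p2G\ \ge\ 2d+B-d'.\tag{3.1}$$
The problem is to bound $d'$ from above.

**The estimate away from the extremal functions.** When $B$ is not small, the area theorem alone is enough.

**Proposition 3.1.** *If $4-\operatorname{Re}\alpha^2+G/2\ge0.68$, then $\Delta\ge0.04$.*

*Proof.* For $p\ge3$, (3.1) gives $\Delta\ge3\cdot0.68-2=0.04$.

Let $p=2$. For $\nu\in\mathbb C$, the multiplicative function $H=E^2(1-(2\alpha+\nu)R)$ is bounded on $\mathbf K$, and it equals $E^2-(2\alpha+\nu)F$ on the disk. Proposition 2.2 shows that
$$|Z-\nu\kappa_1|^2\le2+|\nu|^2,\qquad Z=2\alpha(\gamma_1-\kappa_1)+2\gamma_2.$$
As $\nu$ is arbitrary, $|Z|^2/2+|\kappa_1|^2\le1$, and so $|Z|^2\le4d'$. By (2.1), $|\gamma_2|^2\le d$. It follows that
$$|\alpha|(d'-d)\le\sqrt{d'}+\sqrt d,$$
and hence $|\alpha|(\sqrt{d'}-\sqrt d)\le1$.

If $B\ge3$, then $\Delta\ge1$ by (3.1). Otherwise, $0.68\le B<3$ and $|\alpha|^2\ge4-B$, so that $d'\le2d+2/(4-B)$. Then $\Delta\ge B-2/(4-B)$. This concave function of $B$ exceeds $0.04$ at both ends of $[0.68,3]$. ∎

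**The position of the free zero.** We turn to the remaining case,
$$\operatorname{Re}\alpha^2-G/2>3.32.\tag{3.2}$$
Define $\theta\ge0$ by
$$\theta^2=(\operatorname{Im}\epsilon)^2+\frac G{8|\alpha|^2}.$$
We have $4-\operatorname{Re}\alpha^2=4s+2(\operatorname{Im}\alpha)^2$ and $|\alpha|^2=4(1-s)$. Consequently,
$$2B\ge8s+16(1-s)\theta^2.\tag{3.3}$$
Moreover, (3.2) gives $\operatorname{Re}c_1>0.911$ and $2|\alpha|^2\theta^2<0.68$. Hence
$$s<0.17,\qquad\theta<0.33,\qquad\eta<0.178,\qquad\eta=\frac{2(s+(\operatorname{Im}c_1)^2)}{1+\operatorname{Re}c_1}\le1.047(s+\theta^2).\tag{3.4}$$

Next, we estimate $\beta$. Since
$$G+2\operatorname{Re}\alpha\operatorname{Re}x=4|x|+2\operatorname{Im}\alpha\operatorname{Im}x\ge0,$$
we have $\operatorname{Re}\beta\ge2\operatorname{Re}\alpha-G/(2\operatorname{Re}\alpha)>0$. Squaring and using (3.2), we get $(\operatorname{Re}\beta)^2>13.28$, so that
$$\operatorname{Re}\beta>3.644.\tag{3.5}$$

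Let $\phi=\arg\beta$. We insert $2|x|\ge\operatorname{Re}(x\bar\alpha e^{-2i\phi})$ and $x=\beta-p\alpha$ into the definition of $G$. The terms containing $\beta$ cancel, and
$$G\ge2p\operatorname{Re}\big(\alpha^2-|\alpha|^2e^{-2i\phi}\big)=4p|\alpha|^2\big(\sin^2\phi-(\operatorname{Im}\epsilon)^2\big).$$
Therefore $|\sin\phi|\le\theta$.

If $q'$ were outside $\{|z|\le0.6\}$, then (2.2), applied to $F$ in the coordinate $z/0.6$, would give $0.6|\beta|\le2$, contrary to (3.5). Thus $q'=-a\bar\omega$, with $0<a\le0.6$ and $|\omega|=1$. From $F(q')=0$ and (2.1), we obtain
$$|\beta-\omega/a|\le L(a):=\sqrt{-\log(1-a^2)}.$$
The function $1/a+L(a)$ decreases on $(0,0.6]$, because $L'\le1/(1-a^2)$. Its value at $0.3$ is less than $3.641$. By (3.5), then,
$$a<0.3,\qquad|\beta-\omega/a|<0.31,\qquad\operatorname{Re}\omega>0.$$

We apply Proposition 2.3 to $F$, and put $\Lambda=\|\xi\|/a$. Then $|\lambda_1|\le a\Lambda$, and
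$$\beta=\omega(a+1/a)+\lambda_1,\qquad\kappa_1=\omega^2+\omega(a+1/a)\lambda_1+\lambda_2+\tfrac12\lambda_1^2.\tag{3.6}$$
In particular, $|\operatorname{Im}(\bar\omega\beta)|\le\min(0.31,a\Lambda)$. As $|\operatorname{Im}\omega|\le|\sin\phi|+|\operatorname{Im}(\bar\omega\beta)|/|\beta|$, we conclude that
$$|\operatorname{Im}\omega|<\tfrac12,\qquad|\operatorname{Im}\omega|\le\sigma:=\theta+\Lambda/12.\tag{3.7}$$

**The estimate near the extremal functions.** We can now compare $F$ with $E$.

**Proposition 3.2.** *If (3.2) holds, then $d'\le2d+0.98B$. Consequently, $\Delta\ge0.02B$.*

*Proof.* Put $u_0=\operatorname{Re}\big(2\bar\omega(a+1/a)z+z^2\big)$. Then
$$\langle[u_0],\xi\rangle=2\operatorname{Re}\big(\omega(a+1/a)\lambda_1+\lambda_2\big),$$
and (3.6) gives
$$2d'=4(\operatorname{Im}\omega)^2-\langle[u_0],\xi\rangle-\operatorname{Re}\lambda_1^2.$$
Let $u_1=\frac12(au_0+h/a)$, so that $u_0=2u_1/a-h/a^2$. By Proposition 2.3 and (3.7),
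$$2d'\le4\sigma^2+2\Lambda N(u_1)-(1-a^2)\Lambda^2.\tag{3.8}$$

The point of this choice is that $u_1$ is close to $2\operatorname{Re}z$. Indeed, expanding $h$, we find that
$$u_1=(2+a^2)\operatorname{Re}\omega\,\operatorname{Re}z+v(\epsilon z)+u_2,$$
where
$$u_2=\operatorname{Re}\Big(-ia^2(\operatorname{Im}\omega)z+\frac a2(1-\omega^2)z^2\Big)+v(\omega z)-v(\epsilon z).$$
A unimodular number $\zeta$ with $\operatorname{Re}\zeta>0$ and $|\operatorname{Im}\zeta|\le\frac12$ satisfies $|\zeta-1|^2\le1.08(\operatorname{Im}\zeta)^2$. This applies to both $\omega$ and $\epsilon$, so $|\omega-\epsilon|^2\le4.32\sigma^2$. We use (2.3), together with $|\omega^n-\epsilon^n|\le n|\omega-\epsilon|$ and $a<0.3$:
$$\begin{aligned}N(u_2)^2&\le(a^4+2a^2)\sigma^2+|\omega-\epsilon|^2\sum_{n\ge3}na^{2n-2}\\&\le(0.1881+4.32\cdot0.0276)\sigma^2\le(0.56\,\sigma)^2.\end{aligned}$$

With $D=N(2\operatorname{Re}z)$ and $\tau$ as in Proposition 2.5, (3.8) now yields
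$$2d'\le4\sigma^2+2\Lambda(1.045D+0.56\sigma+\tau)-0.91\Lambda^2.$$
We substitute $\sigma=\theta+\Lambda/12$ and use $2.09\Lambda D\le2D^2+0.547\Lambda^2$. Since
$$0.91-0.547-\frac1{36}-\frac{1.12}{12}>0.24,\qquad\frac13+0.56<0.9,$$
we obtain
$$2d'\le2D^2+4\theta^2+2\Lambda(0.9\theta+\tau)-0.24\Lambda^2.$$
Maximizing over $\Lambda$, we arrive at
$$2d'\le2D^2+4\theta^2+\frac{(0.9\theta+\tau)^2}{0.24}.\tag{3.9}$$

Suppose first that $s\le0.01$. Propositions 2.4 and 2.5, with (3.4), give
$$D^2\le2d+\frac s3+0.43(s+\theta^2),\qquad\tau^2\le s.$$
As $0.81/10.5+1/6.25<0.24$, the Cauchy–Schwarz inequality bounds the last term of (3.9) by $10.5\theta^2+6.25\tau^2$. Thus
$$2d'\le4d+7.78s+15.36\theta^2,$$
while $1.96B\ge7.84s+15.52\theta^2$ by (3.3).

Suppose next that $0.01<s<0.17$. The same propositions give
$$D^2\le2d+\frac s3+1.2(s+\theta^2),\qquad\tau^2\le0.003\le0.3s.$$
As $0.81/6+1/10<0.24$, the last term of (3.9) is at most $6\theta^2+10\tau^2$. Thus
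$$2d'\le4d+6.07s+12.4\theta^2,$$
while $1.96B\ge7.84s+13\theta^2$ by (3.3).

In both cases, $d'\le2d+0.98B$. The bound for $\Delta$ follows from (3.1). ∎

**The derivation of Goodman's inequality.** Let $k(z)=z/(1+z)^2$ be the Koebe function with pole at $-1$.

**Theorem 3.3.** *Let $p\ge2$, and let $f(z)=b_{p-1}z^{p-1}+b_pz^p+b_{p+1}z^{p+1}+\dots$ be $p$-valent in $\mathbb D$. Then*
$$|b_{p+1}|\le(2p^2-p-1)|b_{p-1}|+2p|b_p|.$$
*Equality holds if and only if, up to a constant factor and a rotation of the variable,*
$$f=k^p\qquad\text{or}\qquad f=k^{p-1}+\mu k^p\ \text{ with }\mu\ge2p-2.$$
*In particular, every $2$-valent function satisfies $|b_3|\le5|b_1|+4|b_2|$.*

*Proof.* Suppose that $b_{p-1}\ne0$. After a rotation and a multiplication by a constant, $b_{p-1}=1$ and $b_{p+1}\le0$. By Proposition 2.1, for each $\rho<1$ the function $\rho^{1-p}f(\rho z)$ extends to a function $R$ of the above kind. Propositions 3.1 and 3.2 show that
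$$\Delta=2p^2-p-1+2p\rho|b_p|-\rho^2|b_{p+1}|\ge0.$$
The inequality follows as $\rho\to1$.

If equality holds, then $\Delta\to0$. By Proposition 3.1, (3.2) holds for $\rho$ near $1$, and then $B\to0$ by Proposition 3.2. We pass to a sequence of radii for which the same choice between $z$ and $-z$ makes $\operatorname{Re}\alpha\ge0$. Then $c_1\to1$, and (2.2) gives $zE\to(1+z)^2$ locally uniformly. Hence $d\to0$, and $d'\to0$ by Proposition 3.2. Also, $G\to0$ forces $b_p\ge0$. By (2.1),
$$zF\to1+(2p+b_p)z+z^2.$$
Since $R=F/E^p$, we conclude that $f=k^{p-1}+(2p-2+b_p)k^p$.

Suppose now that $b_{p-1}=0$. Then $b_p\ne0$ by $p$-valence, and we normalize so that $b_p=1$ and $b_{p+1}\le0$. The extension of $\rho^{-p}f(\rho z)$ has no free zero, so it equals $E^{-p}$. Thus $\rho b_{p+1}=-p\alpha$, and $|b_{p+1}|\le2p$. In the case of equality, $c_1\to1$, and $f=k^p$ as before.

Conversely, the listed functions are polynomials of degree $p$ in $k$, hence $p$-valent. For $k^p$, we have $b_{p+1}=-2p\,b_p$. For the others, $b_{p-1}=1$, $b_p=\mu-2p+2\ge0$, and $b_{p+1}=-(2p^2-p-1)-2p\,b_p$. ∎

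**Remark 3.4.** Valence is preserved by the automorphisms of the disk and by the addition of constants. Theorem 3.3 therefore has a pointwise form, analogous to the Koebe–Bieberbach estimate. For every $2$-valent $f$ and every $z\in\mathbb D$,
$$\big|(1-|z|^2)^2f'''-6\bar z(1-|z|^2)f''+6\bar z^2f'\big|\le12\,\big|(1-|z|^2)f''-2\bar zf'\big|+30\,|f'|,$$
and neither constant can be lowered at any point.
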